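\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite,tcolorbox}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fq}{\mathbb{F}_q}

\title{Coded Caching at Constant Rate Needs Superlinear Subpacketization under Arbitrary Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coded caching serves $K$ users at a rate that does not grow with $K$, provided that each file can be split into a large number $F$ of subfiles. Subpacketization linear in $K$ is known to be insufficient for schemes given by placement delivery arrays. For general delivery schemes, the known information theoretic bounds give only $F=\Omega(K)$. In this work, we prove that linear subpacketization is insufficient for every delivery scheme, linear or nonlinear, under symmetric uncoded caching. For a fixed cache fraction $\frac MN\le\frac12$ and every $h\ge1$, we show that $F=o(K\log^{(h)}K)$ forces a rate of at least $h+1-o(1)$ times the optimal rate, where $\log^{(h)}$ is the $h$-fold logarithm. For $F=O(K)$ the loss is a factor of at least $(1-o(1))\log^*K$. A similar bound holds for larger caches. For linear delivery, we strengthen the bound at $F=O(K)$ to $2^{(1-o(1))\log^*K}$. The proofs use submodularity and random sampling in place of the regularity lemma. We obtain corresponding converses for distributed computing and the cache-aided interference channel, and we extend a bound of Fox, Huang and Sudakov on Ruzsa--Szemer\'edi graphs to a wider range.
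\end{abstract}

\section{Introduction}

In the coded caching problem of Maddah-Ali and Niesen \cite{MaN}, a server with $N$ files is connected by a broadcast link to $K$ users, each of which can store $M$ files. The caches are filled before the demands are known. Each user then asks for a file, and the server answers all the demands with one coded message. The length of this message, measured in files, is the \textit{rate} $R$. For a fixed cache fraction $\frac MN$, the rate of the scheme in \cite{MaN} tends to $\frac NM-1$ as $K$ grows. This is optimal for uncoded placement and $N\ge K$ \cite{WTP,YMA}.

The scheme splits each file into exponentially many subfiles, which is the main obstacle to its use \cite{finite}. The number $F$ of subfiles is called the \textit{subpacketization}, and many constructions reduce it at some cost in rate. Most of them are placement delivery arrays (PDAs) \cite{PDA}, in which every transmission is a sum of subfiles and every subfile is decoded from a single transmission. Constant rate is possible with subexponential $F$ \cite{SZG}. The regime $F=O(K)$ has received particular attention. Rate $K^{\epsilon}$ is possible there for every $\epsilon>0$ \cite{STD}. Chittoor, Krishnan, Sree and Mamillapalli \cite{CKSM} gave schemes with $F=K$ from projective geometry, and new constructions continue to appear \cite{NHSLR,Hamming}.

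Much less is known about what is impossible; see Table \ref{tab:known}. Shangguan, Zhang and Ge \cite{SZG} deduced from the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS} that no PDA has constant rate and $F=O(K)$. Their argument treats the transmissions as vertices of a hypergraph, so it says nothing about other delivery schemes. The recent bound in \cite{CHWW} is also for PDAs. This restriction is serious because delivery is an index coding problem, for which linear codes can be far better than sums over cliques, and nonlinear codes far better than linear ones \cite{LS}. Bounds that depend on $F$ and hold for all delivery schemes were given in \cite{CKSM}. They stay bounded when $F=\Theta(K)$, and so they leave room for a constant rate. The first open problem in \cite{CKSM} asks which gains are impossible at a given subpacketization.

\begin{table}[htbp]
\centering
\caption{Lower bounds for symmetric caching, with $\delta=1-\frac MN$ fixed and $K$ large.}
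\label{tab:known}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Bound} & \textbf{Delivery schemes} & \textbf{Bound on $R$ when $F=\Theta(K)$} & \textbf{$F$ needed for constant $R$}\\
\hline
Wan et al. \cite{WTP}, Yu et al. \cite{YMA} & all & $\frac{\delta}{1-\delta}-o(1)$ & \textemdash\\
\hline
Chittoor et al. \cite{CKSM} & all & a constant, at most $\frac{\delta}{1-\delta}\left(1+\frac KF\right)$ & $\Omega(K)$\\
\hline
Shangguan et al. \cite{SZG}, with Fox \cite{Fox} & PDAs & $2^{\Omega(\log^*K)}$ & $\Omega(K\log^{(h)}K)$, $h=O(\log R)$\\
\hline\hline
Theorem \ref{thm:main} & all & $\Omega(\log^*K)$ & $\Omega(K\log^{(h)}K)$, $h=O(R)$\\
\hline
Theorem \ref{thm:linear} & linear & $2^{(1-o(1))\log^*K}$ & $\Omega(K\log^{(h)}K)$, $h=\log R+O(1)$\\
\hline
\end{tabular}
\end{table}

In this work, we show that no delivery scheme achieves constant rate with linear subpacketization, in the general model of \cite{CKSM}. The result can be read as an information theoretic form of the $(6,3)$-theorem.

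\section{Summary of Main Contributions}

Throughout, $\delta=1-\frac MN$ is the uncached fraction. Our bounds are stated in terms of the functions
\begin{equation}
\label{eq:phipsi}
\varphi(x)=\frac{x}{1-x},\qquad
\psi(x)=\begin{cases}2x\sqrt{\varphi(x)}, & 0\le x\le\frac12,\\ \varphi(x), & \frac12\le x<1.\end{cases}
\end{equation}
Thus $\varphi(\delta)=\frac NM-1$ is the limiting optimal rate when $F$ is unrestricted, and $\psi(\delta)=\varphi(\delta)$ when $\frac MN\le\frac12$.

Section \ref{sec:model} gives the system model. Section \ref{sec:general} contains the main result, Theorem \ref{thm:main}, which holds for all delivery schemes. For fixed $\delta\in(0,1)$ and $h\ge1$, it gives
\[
F=o(K\log^{(h)}K)\quad\Longrightarrow\quad R\ge\varphi(\delta)+h\,\psi(\delta)-o(1).
\]
For example, if $\frac MN\le\frac12$, a rate within a factor $1.99$ of the optimum needs $F=\Omega(K\log K)$, and a rate within a factor $2.99$ needs $F=\Omega(K\log\log K)$. If $F=O(K)$, then $R\ge(1-o(1))\psi(\delta)\log^*K$, and so the global caching gain $K\delta/R$ is $o(K)$. The theorem also allows unequal caches, decoding errors and noisy links.

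In Section \ref{sec:linear}, we treat linear delivery over any finite field and with any vector length. Theorem \ref{thm:linear} gives $R\ge2^{h+2}\delta^2-o(1)$ under the same condition on $F$. This is the order of growth that the removal lemma of Fox \cite{Fox} gives for PDAs. Section \ref{sec:ext} applies the bounds to distributed computing, to the interference channel and to Ruzsa--Szemer\'edi graphs. Section \ref{sec:conclusion} lists the limitations of the results.

Our starting point is an idea of Fox, Huang and Sudakov \cite[Theorem 1.3]{FHS}. To bound the number of large induced matchings in a graph, they group the matchings by their intersection with a few vertices. They then discard some neighbourhoods of these vertices and apply a threshold bound to one group. In our setting there are no vertices to discard, and we work with the submodular function that is standard in index coding converses \cite{BKL,ABKSW}. The main new step is Lemma \ref{lem:core}, which shows that a few subfile indices already account for a full copy of the optimal rate. A martingale argument then lets us repeat this step.

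\textbf{\textit{Notations and terminology:}} We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and $\log^{(h)}$ is the $h$-fold logarithm. The least $h\ge0$ with $\log^{(h)}x\le1$ is $\log^*x$. Sums over $f$ run over $[F]$ unless stated otherwise.

\section{System Model}
\label{sec:model}

\subsection{System Model}

We use the model of \cite{CKSM}. There are $K$ users and $N\ge K$ files. Each file has $F$ subfiles, and all subfiles are independent and uniform on a finite alphabet $\mathcal A$ with $|\mathcal A|\ge2$. Entropy and mutual information are measured to base $|\mathcal A|$.

The caching is uncoded and \textit{symmetric}. This means that user $k$ has a set $U_k\subseteq[F]$ of $\delta F$ uncached indices, and stores subfile $f$ of every file exactly when $f\notin U_k$. A delivery scheme of rate $R$ sends a message that takes at most $|\mathcal A|^{RF}$ values. The message may be any function of the files and the demands that lets every user decode. The alphabet is arbitrary, so the delivery scheme is free to split the subfiles further.

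We consider only the demand in which user $k$ asks for file $k$. Let $X_{k,f}$ be subfile $f$ of that file. Write $X_k=(X_{k,f})_{f\in[F]}$, $X=(X_k)_{k\in[K]}$ and $Z_k=(X_{j,f}:j\in[K],f\notin U_k)$. Our general bound uses only the following two properties.

\begin{definition}[Delivery instance]
\label{def:instance}
A $(K,F,R,\delta)$ delivery instance consists of sets $U_1,\dots,U_K\subseteq[F]$ of arbitrary sizes and a random variable $Y$, jointly distributed with $X$, such that
\[
I(X;Y)\le RF\qquad\text{and}\qquad\sum_{k=1}^KI(X_k;Y\mid Z_k)\ge\delta KF.
\]
We write $S=RF$.
\end{definition}

A scheme of rate $R$ gives an instance with $\delta=1-\frac MN$: let $Y$ be the message together with the files that nobody demands. By Fano's inequality, a scheme with vanishing error probability gives an instance with $\delta=1-\frac MN-o(1)$.

\subsection{The Rank Function of a Delivery Instance}

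For $\cB,\cC\subseteq[K]\times[F]$, define
\[
\rho(\cB)=I(X_{\cB};Y\mid X_{\cB^c}),\qquad\rho(\cB\mid\cC)=\rho(\cB\cup\cC)-\rho(\cC).
\]
For a PDA, $\rho(\cB)$ counts the transmissions that involve a subfile in $\cB$. The following properties are standard.

\begin{lemma}
\label{lem:rank}
We have $0\le\rho(\cB\mid\cC)\le\min\{|\cB\setminus\cC|,S\}$, and $\rho(\cB\mid\cC)$ does not increase when $\cC$ is enlarged.
\end{lemma}
\begin{IEEEproof}
For a pair $e\notin\cC$, the chain rule and the independence of the subfiles give
\[
\rho(e\mid\cC)=1-H\big(X_e\mid Y,X_{(\cC\cup\{e\})^c}\big).
\]
This lies in $[0,1]$ and does not increase with $\cC$. Now add the elements of $\cB$ one at a time, and note that $\rho([K]\times[F])=I(X;Y)\le S$.
\end{IEEEproof}

For $T,C\subseteq[F]$, put $V_T=[K]\times T$ and $\sigma(T\mid C)=\rho(V_T\mid V_C)$. We identify an index $f$ with the set $\{f\}$. The subfiles that interfere at user $k$ form the set
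\[
A_k=([K]\setminus\{k\})\times U_k.
\]
For $\cC\subseteq[K]\times[F]$ and $f\in U_k$, let
\[
w_{\cC}(k,f)=\rho\big((k,f)\mid\cC\cup A_k\cup\{(k,g):g\in U_k,\ g<f\}\big).
\]
Let $w_{\cC}(k,f)=0$ for $f\notin U_k$, and write $w=w_{\emptyset}$. If user $k$ decodes without error, then $w(k,\cdot)$ is the indicator function of $U_k$.

\begin{lemma}
\label{lem:weights}
For all $k$, $f$ and $\cC$, we have:
\begin{itemize}
\item[A1:] $0\le w_{\cC}(k,f)\le w(k,f)\le1$, and $\sum_fw(k,f)=I(X_k;Y\mid Z_k)$.
\item[A2:] $\sum_f\big(w(k,f)-w_{\cC}(k,f)\big)\le\rho(\cC\mid A_k)$.
\item[A3:] $\sum_kw_{\cC}(k,f)\le\rho(V_f\mid\cC)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The inequalities in A1 follow from Lemma \ref{lem:rank}. Let $\cB=\{k\}\times U_k$. Telescoping gives $\sum_fw_{\cC}(k,f)=\rho(\cB\mid\cC\cup A_k)$. For $\cC=\emptyset$, this equals $I(X_{\cB};Y\mid Z_k)=I(X_k;Y\mid Z_k)$. Next, A2 follows from
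\[
\rho(\cB\mid\cC\cup A_k)=\rho(\cB\cup\cC\mid A_k)-\rho(\cC\mid A_k)\ge\rho(\cB\mid A_k)-\rho(\cC\mid A_k).
\]
For A3, write
\[
\rho(V_f\mid\cC)=\sum_k\rho\big((k,f)\mid\cC\cup\{(j,f):j<k\}\big).
\]
If $f\in U_k$, then every pair $(j,f)$ with $j\ne k$ lies in $A_k$. Hence the $k$th term is at least $w_{\cC}(k,f)$.
\end{IEEEproof}

The \textit{profile} of a nonempty set $\cG$ of users is the function
\[
p_{\cG}(f)=\frac1{|\cG|}\sum_{k\in\cG}w(k,f).
\]
It is at most the fraction of users in $\cG$ with $f\in U_k$. By A1, the profile of $[K]$ has average at least $\delta$. Summing A3 over $f$ with $\cC=\emptyset$ gives $\delta KF\le FS$. This recovers the linear bound
\begin{equation}
\label{eq:linearbound}
RF\ge\delta K,
\end{equation}
a slightly stronger form of which appears in \cite{CKSM}.

\section{A New Lower Bound for Arbitrary Delivery Schemes}
\label{sec:general}

In this section and the next, $\kappa\in(0,\frac12]$ is an accuracy parameter and $\lambda=1-\kappa$.

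\subsection{A Lemma about the Functions $\varphi$ and $\psi$}

\begin{lemma}
\label{lem:convex}
The functions in (\ref{eq:phipsi}) are convex and increasing, and $0\le\psi\le\varphi\le1/\kappa$ on $[0,\lambda]$. If $\xi\in[0,1]$ is a random variable with mean $p$, then
\begin{equation}
\label{eq:convex}
\Pr(\xi\ge\kappa^3)\,\varphi(\lambda p)+\E\,\varphi(\lambda\xi)\ge\varphi(\lambda p)+\psi(\lambda p)-2\kappa.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:convex}.
\end{IEEEproof}

\subsection{An Illustrative Example}

The following example is only meant as intuition and is not used in the proof.

\begin{example}
Consider a PDA with $\frac MN=\frac12$ and bounded rate, whose placement looks random. The optimal rate is about $1$. Each index $f$ occurs in about $K/2$ transmissions, so a sample of $t=O(F/K)$ indices can be expected to touch about $F$ transmissions or more.

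About $K2^{-t}$ users cache none of the sampled indices. Such a user obtains only $t$ subfiles from the touched transmissions, because any other subfile sent there is mixed with one that it does not know. If $t$ is much smaller than $\log K$, there are still many such users, and they need about $F$ further transmissions. Hence $R$ is at least about $2$. We may repeat the argument with this smaller set of users, at the cost of an exponentially larger sample.
\end{example}

\subsection{Derivation of the Bound}

We first bound the rank of a set $T$ of indices from below. The bound is useful when the indices in another set $P$ have little rank left once $T$ is given.

Let $\cG$ be a set of $m$ users with profile $p$. List the indices as $f_1,\dots,f_F$ with $p(f_1)\ge\dots\ge p(f_F)$, and put $J_i=\{f_1,\dots,f_i\}$ and $J_0=\emptyset$. Define
\[
\omega_i=\frac{\lambda}{1-\lambda p(f_i)},\qquad\omega_{F+1}=0,\qquad a_i=\omega_i-\omega_{i+1}\qquad(i\in[F]).
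\]
Then $a_i\ge0$ and $\sum_ia_i=\omega_1\le1/\kappa$. The sets $J_i$ and the numbers $a_i$ depend only on $p$.

\begin{lemma}
\label{lem:core}
Let $C,T,P\subseteq[F]$, with $C\subseteq U_k$ for all $k\in\cG$. Put
\[
\Delta_i=\frac1m\sum_{f\in P\cap J_i}\sigma\big(f\mid C\cup(T\cap J_i)\big).
\]
Then
\[
\sigma(T\mid C)\ge\sum_{f\in P}\varphi(\lambda p(f))-\frac{|C|+|T|}{\kappa}-\sum_{i=1}^Fa_i\Delta_i.
\]
\end{lemma}
\begin{IEEEproof}
Let $y_l=\sigma(f_l\mid C\cup(T\cap J_{l-1}))$ if $f_l\in T$, and let $y_l=0$ otherwise. Then $\sum_ly_l=\sigma(T\mid C)$. Fix $i$ and put $\cC=V_{C\cup(T\cap J_i)}$. We estimate the average of $\rho(\cC\mid A_k)$ over $k\in\cG$ in two ways.

For an upper bound, first add $V_C$ to $A_k$, and then add the sets $V_{f_l}$ with $f_l\in T\cap J_i$ in order. If $f\in U_k$, then $V_f\setminus A_k$ is a single pair, so adding $V_f$ raises the rank by at most $1$. If $f_l\notin U_k$, then adding $V_{f_l}$ raises it by at most $y_l$. At most a fraction $1-p(f_l)$ of the users in $\cG$ have $f_l\notin U_k$. Therefore,
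\[
\frac1m\sum_{k\in\cG}\rho(\cC\mid A_k)\le|C|+|T|+\sum_{l\le i}(1-p(f_l))\,y_l.
\]

For a lower bound, use A2 and keep only the terms with $f\in P\cap J_i$. The other terms are nonnegative by A1. Applying A3, we get
\[
\frac1m\sum_{k\in\cG}\rho(\cC\mid A_k)\ge\sum_{f\in P\cap J_i}\Big(p(f)-\frac1m\sum_{k\in\cG}w_{\cC}(k,f)\Big)\ge\sum_{f\in P\cap J_i}p(f)-\Delta_i.
\]

Combine the two estimates, multiply by $a_i$ and sum over $i$. Since $\sum_{i\ge l}a_i=\omega_l$, we obtain
\[
\sum_l\omega_l(1-p(f_l))\,y_l\ge\sum_{l:\,f_l\in P}\omega_l\,p(f_l)-\frac{|C|+|T|}{\kappa}-\sum_ia_i\Delta_i.
\]
Finally, $\omega_l(1-p(f_l))\le1$ and $\omega_l\,p(f_l)=\varphi(\lambda p(f_l))$. This completes the proof.
\end{IEEEproof}

The terms $\Delta_i$ are made small by sampling. A \textit{$t$-sample} is the set of values of $t$ independent uniform elements of $[F]$.

\begin{lemma}
\label{lem:sample}
Let $C,J\subseteq[F]$ be fixed and let $T$ be a $t$-sample. Then
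\[
\E\sum_{f\in J}\sigma\big(f\mid C\cup(T\cap J)\big)\le\frac{FS}{t}.
\]
\end{lemma}
\begin{IEEEproof}
Let $T_l$ be the set of the first $l$ values drawn. The next value is uniform and independent of $T_l$. Hence, for $0\le l<t$,
\[
\E\,\sigma\big(T_{l+1}\cap J\mid C\cup(T_l\cap J)\big)=\frac1F\,\E\sum_{f\in J}\sigma\big(f\mid C\cup(T_l\cap J)\big)\ge\frac1F\,\E\sum_{f\in J}\sigma\big(f\mid C\cup(T\cap J)\big).
\]
The left-hand sides sum to $\E\,\sigma(T\cap J\mid C)\le S$.
\end{IEEEproof}

\textbf{\underline{Splitting a set of users:}} To \textit{$t$-split} $\cG$, draw a $t$-sample $T$ and an independent uniform user $k^*\in\cG$. Put
\[
T'=T\cap U_{k^*},\qquad\cG'=\{k\in\cG:T\cap U_k=T'\},\qquad p'=p_{\cG'}.
\]
Note that $T'\subseteq U_k$ for all $k\in\cG'$.

\begin{lemma}
\label{lem:split}
A $t$-split of a set $\cG$ of $m$ users with profile $p$ has the following properties.
\begin{itemize}
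\item[B1:] $\E\,p'(f)=p(f)$ for every $f$.
\item[B2:] $\Pr(|\cG'|<4^{-t}m)\le2^{-t}$.
\item[B3:] For fixed $C,J\subseteq[F]$, we have $\E\sum_{f\in J}p'(f)\,\sigma\big(f\mid C\cup(T'\cap J)\big)\le FS/t$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Given $T$, the sets $T\cap U_k$ partition $\cG$ into at most $2^t$ classes. The class $\cG'$ is chosen with probability proportional to its size, which gives B2. It also follows that a uniform member of $\cG'$ is uniform in $\cG$ and independent of $T$, which gives B1. The sum in B3 is at most
\[
\frac1{|\cG'|}\sum_{k\in\cG'}\ \sum_{f\in U_k\cap J}\sigma\big(f\mid C\cup(T\cap U_k\cap J)\big).
\]
The expectation of this quantity is unchanged if $\cG'$ is replaced by $\cG$. Now apply Lemma \ref{lem:sample} to each set $U_k\cap J$.
\end{IEEEproof}

\begin{lemma}
\label{lem:stage}
Let $\cG$ be a set of $m$ users with profile $p$, and let $C\subseteq U_k$ for all $k\in\cG$. Suppose that the positive integer $t$ satisfies $t\ge\kappa^{-5}S/m$ and $|C|+t\le\kappa^2F$. Then
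\begin{equation}
\label{eq:last}
\sigma([F]\mid C)\ge\sum_f\varphi(\lambda p(f))-2\kappa F,
\end{equation}
and a $t$-split of $\cG$ satisfies
\begin{equation}
\label{eq:stage}
\E\Big[\sigma(T'\mid C)+\sum_f\varphi(\lambda p'(f))\Big]\ge\sum_f\big(\varphi(\lambda p(f))+\psi(\lambda p(f))\big)-4\kappa F.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Apply Lemma \ref{lem:core} to a $t$-sample $T$, with $P=[F]$. Lemma \ref{lem:sample} gives $\E\Delta_i\le FS/(tm)\le\kappa^2F$. Since $\sigma([F]\mid C)\ge\sigma(T\mid C)$, taking expectations proves (\ref{eq:last}).

Next, apply Lemma \ref{lem:core} to the original set of users $\cG$, with $T'$ in place of $T$ and with $P=\{f:p'(f)\ge\kappa^3\}$. The indicator function of $P$ is at most $\kappa^{-3}p'$. Hence B3 gives $\E\Delta_i\le\kappa^{-3}FS/(tm)\le\kappa^2F$, and so
\[
\E\,\sigma(T'\mid C)\ge\sum_f\Pr\big(p'(f)\ge\kappa^3\big)\,\varphi(\lambda p(f))-2\kappa F.
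\]
By B1, we may apply (\ref{eq:convex}) to $\xi=p'(f)$ for each $f$. This gives (\ref{eq:stage}).
\end{IEEEproof}

We can now prove the main result. Define
\begin{equation}
\label{eq:tower}
t_1=\left\lceil\kappa^{-5}\max\left\{1,\frac{RF}{K}\right\}\right\rceil,\qquad t_{i+1}=4^{t_i}\,t_i.
\end{equation}

\begin{tcolorbox}
\begin{theorem}
\label{thm:main}
\textbf{(Arbitrary delivery)} Let $\kappa\in(0,\frac12]$, let $\lambda=1-\kappa$, and let $h\ge0$ be an integer. Every $(K,F,R,\delta)$ delivery instance with $2t_{h+1}\le\kappa^2F$ satisfies
\[
R\ge\varphi(\lambda\delta)+h\,\psi(\lambda\delta)-5\kappa(h+1).
\]
\end{theorem}
\end{tcolorbox}

\begin{IEEEproof}
Start with $\cG_0=[K]$ and $C_0=\emptyset$. For $i=1,\dots,h$, perform a $t_i$-split of $\cG_{i-1}$ with fresh randomness, and put $\cG_i=\cG'$ and $C_i=C_{i-1}\cup T'$. For $0\le i\le h$, we have $C_i\subseteq U_k$ for all $k\in\cG_i$, and
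\[
|C_i|+t_{i+1}\le t_1+\dots+t_{h+1}\le2t_{h+1}\le\kappa^2F.
\]

Call $\cG_i$ \textit{large} if $|\cG_i|\ge K4^{-(t_1+\dots+t_i)}$. Since $t_{i+1}=t_14^{t_1+\dots+t_i}$, a large $\cG_i$ satisfies $t_{i+1}|\cG_i|\ge t_1K\ge\kappa^{-5}S$. In that case Lemma \ref{lem:stage} applies to $\cG_i$, $C_i$ and $t_{i+1}$. By B2, the probability that $\cG_i$ is not large is at most
\[
\sum_{l\ge1}2^{-t_l}\le2^{1-t_1}\le\frac1{t_1}\le\kappa^2.
\]

Let $p_i$ be the profile of $\cG_i$, and put
\[
\Phi_i=\frac1F\,\E\sum_f\varphi(\lambda p_i(f)),\qquad\Psi_i=\frac1F\,\E\sum_f\psi(\lambda p_i(f)).
\]
Condition on the first $i-1$ splits. If $\cG_{i-1}$ is large, then (\ref{eq:stage}) holds for the $i$th split. If it is not large, then (\ref{eq:stage}) still holds after subtracting $F/\kappa$ from its right-hand side. This follows from B1, the convexity of $\varphi$ and the bound $\psi\le1/\kappa$. Taking expectations, we get
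\[
\frac1F\,\E\,\sigma(C_i\mid C_{i-1})+\Phi_i\ge\Phi_{i-1}+\Psi_{i-1}-5\kappa\qquad(1\le i\le h).
\]
In the same way, (\ref{eq:last}) and $\varphi\le1/\kappa$ give
\[
\frac1F\,\E\,\sigma([F]\mid C_h)\ge\Phi_h-3\kappa.
\]
Add these $h+1$ inequalities. The rank terms telescope to $I(X;Y)/F\le R$, so
\[
R\ge\Phi_0+\sum_{i=0}^{h-1}\Psi_i-5\kappa(h+1).
\]
By B1, we have $\E\,p_i(f)=p_0(f)$, and the average of $p_0$ is at least $\delta$. Since $\varphi$ and $\psi$ are convex and increasing, $\Phi_0\ge\varphi(\lambda\delta)$ and $\Psi_i\ge\psi(\lambda\delta)$. This completes the proof.
\end{IEEEproof}

\subsection{Asymptotic Analysis and Numerical Comparisons}

\begin{tcolorbox}
\begin{corollary}
\label{cor:main}
Fix $\delta\in(0,1)$ and $\epsilon\in(0,1)$. The following hold for all $(K,F,R,\delta)$ delivery instances, and hence for all coded caching schemes with symmetric caching and $\frac MN=1-\delta$.
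\begin{itemize}
\item[(i)] For every $h\ge1$ there is a constant $c>0$ such that, for all large $K$,
\[
R\le\varphi(\delta)+h\,\psi(\delta)-\epsilon\quad\Longrightarrow\quad F\ge c\,K\log^{(h)}K.
\]
\item[(ii)] There is a constant $c'$ such that, for all $K$ and $F$,
\[
R\ge(1-\epsilon)\,\psi(\delta)\big(\log^*K-\log^*\lceil F/K\rceil\big)-c'.
\]
\end{itemize}
\end{corollary}
\end{tcolorbox}
\begin{IEEEproof}
See Appendix \ref{app:asymptotics}.
\end{IEEEproof}

Table \ref{tab:numbers} compares the resulting limits with the optimal rate. When $F/K\to\infty$, the bounds of \cite{WTP,CKSM} give no more than the second column in the limit.

\begin{table}[htbp]
\centering
\caption{Lower bounds on $\liminf_{K\to\infty}R$ when $F=o(K\log^{(h)}K)$, rounded down. The last two columns give the larger of the bounds in Corollaries \ref{cor:main} and \ref{cor:linear}.}
\label{tab:numbers}
\renewcommand{\arraystretch}{1.3}
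\begin{tabular}{|c||c||c|c|c||c|c|}
\hline
\textbf{Cache fraction} & \textbf{Optimal rate} & \multicolumn{3}{c||}{\textbf{Arbitrary delivery}} & \multicolumn{2}{c|}{\textbf{Linear delivery}}\\
$M/N$ & (unrestricted $F$) & $h=1$ & $h=2$ & $h=4$ & $h=2$ & $h=4$\\
\hline
$1/10$ & 9 & 18 & 27 & 45 & 27 & 51.84\\
\hline
$1/4$ & 3 & 6 & 9 & 15 & 9 & 36\\
\hline
$1/2$ & 1 & 2 & 3 & 5 & 4 & 16\\
\hline
$3/4$ & 0.33 & 0.62 & 0.91 & 1.48 & 1 & 4\\
\hline
\end{tabular}
\end{table}

\begin{remark}
Part (ii) holds for every fixed $\delta>0$, and Definition \ref{def:instance} does not restrict the cache sizes. Hence, if $R=O(1)$ and $F=O(K)$, then $\frac1{KF}\sum_kI(X_k;Y\mid Z_k)\to0$. In other words, the average user learns only a vanishing fraction of its file beyond what it has cached.
\end{remark}

\section{A Stronger Lower Bound for Linear Delivery Schemes}
\label{sec:linear}

A delivery scheme is \textit{linear} if $\mathcal A=\fq^{\ell}$ and the message is an $\fq$-linear function of the files. Here $q$ and $\ell$ are arbitrary, and we assume decoding without error. PDAs are a special case. For such schemes, each split doubles the bound. We write $d(\cV)=\dim(\cV)/\ell$ for a vector space $\cV$ over $\fq$.

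\subsection{Subspace Schemes}

\begin{definition}[Subspace scheme]
A subspace scheme for a set $\cG$ of $m$ users in a space $\cV$ is a family of subspaces $L_{k,f}\subseteq\cV$, for $k\in\cG$ and $f\in[F]$, with $d(L_{k,f})\le1$. We require that $L_{k,f}=0$ for $f\notin U_k$, and that
\begin{equation}
\label{eq:independent}
L_{k,f}\cap\sum_{(j,g)\ne(k,f),\ g\in U_k}L_{j,g}=0\qquad\text{for }f\in U_k.
\end{equation}
The sum $L_f=\sum_kL_{k,f}$ is then direct. The profile of the scheme is $p(f)=d(L_f)/m$.
\end{definition}

Consider a linear scheme of rate $R$, and set the files that nobody demands to zero. The message has the form $\sum_{k,f}B_{k,f}X_{k,f}$ and lies in a space with $d(\cV)\le RF$. For $f\in U_k$, let $L_{k,f}$ be the image of $B_{k,f}$. Then $B_{k,f}$ is injective and (\ref{eq:independent}) holds, since otherwise user $k$ could not distinguish some library with $X_{k,f}\ne0$ from the zero library. We thus get a subspace scheme whose profile has average $\delta$.

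Conversely, given a subspace scheme, choose linear maps $B_{k,f}$ from $\fq^\ell$ onto $L_{k,f}$ and put $Y=\sum_{k,f}B_{k,f}X_{k,f}$. Then $\rho(\cB)=d\big(\sum_{(k,f)\in\cB}L_{k,f}\big)$ and $w(k,f)=d(L_{k,f})$. The two notions of profile agree, and the lemmas of Section \ref{sec:general} apply with any $S\ge d(\cV)$.

\begin{lemma}
\label{lem:restrict}
Given a subspace scheme in $\cV$ and a subspace $\cW\subseteq\cV$, there is a subspace scheme in $\cW$ for the same users, with profile $d(L_f\cap\cW)/m$.
\end{lemma}
\begin{IEEEproof}
For each $f$, extend a basis of $L_f\cap\cW$ to a basis of $L_f$ using vectors from $\bigcup_kL_{k,f}$. This gives subspaces $Q_{k,f}\subseteq L_{k,f}$ such that $Q_f=\bigoplus_kQ_{k,f}$ is a complement of $L_f\cap\cW$ in $L_f$. Write $L_{k,f}=Q_{k,f}\oplus P_{k,f}$. Let $\pi_f:L_f\to L_f\cap\cW$ be the projection along $Q_f$, and put $L'_{k,f}=\pi_f(P_{k,f})$. The map $\pi_f$ is an isomorphism from $\bigoplus_kP_{k,f}$ to $L_f\cap\cW$, so the profile is as stated.

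To check (\ref{eq:independent}), fix $k$ and $f\in U_k$, and let
\[
H=Q_{k,f}+\sum_{(j,g)\ne(k,f),\ g\in U_k}L_{j,g}.
\]
Then $P_{k,f}\cap H=0$, and $Q_g\subseteq H$ for every $g\in U_k$. Hence $L'_{j,g}\subseteq P_{j,g}+Q_g\subseteq H$ whenever $g\in U_k$ and $(j,g)\ne(k,f)$. Suppose that $v\in P_{k,f}$ and $\pi_f(v)\in H$. Since $v-\pi_f(v)\in Q_f\subseteq H$, we get $v\in H$, and so $v=0$. Thus $L'_{k,f}\cap H=0$.
\end{IEEEproof}

\begin{lemma}
\label{lem:quotient}
Given a subspace scheme for $\cG$ in $\cV$, let $\cG'\subseteq\cG$ be nonempty and let $T'\subseteq U_k$ for all $k\in\cG'$. Put $\cW=\sum_{f\in T'}L_f$. Then there is a subspace scheme for $\cG'$ in $\cV/\cW$ whose profile equals $p_{\cG'}$ outside $T'$.
\end{lemma}
\begin{IEEEproof}
Take the images of the subspaces $L_{k,f}$ with $k\in\cG'$. If $f\in U_k\setminus T'$, then $\cW$ is contained in the sum in (\ref{eq:independent}). Hence both the dimension of $L_{k,f}$ and the condition (\ref{eq:independent}) are preserved. If $f\in T'$, the image is zero.
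\end{IEEEproof}

\subsection{Derivation of the Bound}

\begin{tcolorbox}
\begin{theorem}
\label{thm:linear}
\textbf{(Linear delivery)} Let $\kappa\in(0,\frac12]$, let $h\ge0$ be an integer, and define $t_i$ by (\ref{eq:tower}). Every scheme with symmetric caching, linear delivery and $2t_{h+1}\le\kappa^2F$ satisfies
\[
R\ge2^{h+2}\big(\delta^2-3\kappa(h+1)\big).
\]
\end{theorem}
\end{tcolorbox}

\begin{IEEEproof}
We prove the following claim by induction on $h$. Consider a subspace scheme with $m$ users and profile $p$, in a space with $d(\cV)\le S$. Let $t_1\ge\kappa^{-5}\max\{1,S/m\}$ be any integer, let $t_{i+1}=4^{t_i}t_i$, and suppose that $2t_{h+1}\le\kappa^2F$. Then
\begin{equation}
\label{eq:claim}
d(\cV)\ge2^{h+2}\Big(\sum_fp(f)^2-3\kappa(h+1)F\Big).
\end{equation}
The theorem follows, since $\sum_fp(f)^2\ge\delta^2F$ by the Cauchy--Schwarz inequality.

For $h=0$, use (\ref{eq:last}) with $C=\emptyset$, together with the inequality $\varphi(x)\ge4x^2$. We get
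\[
d(\cV)\ge4\lambda^2\sum_fp(f)^2-2\kappa F\ge4\sum_fp(f)^2-10\kappa F,
\]
which implies (\ref{eq:claim}).

For $h\ge1$, perform a $t_1$-split of the users and put $\cW=\sum_{f\in T'}L_f$. Lemma \ref{lem:restrict} gives a scheme in $\cW$ for all $m$ users, with profile
\[
p^-(f)=p(f)-\sigma(f\mid T')/m.
\]
The claim for $h-1$, with the sequence $t_1,\dots,t_h$, gives
\[
d(\cW)\ge2^{h+1}\Big(\sum_fp^-(f)^2-3\kappa hF\Big).
\]

Lemma \ref{lem:quotient} gives a scheme in $\cV/\cW$ for $\cG'$. Let $\chi=1$ if $|\cG'|<4^{-t_1}m$, and let $\chi=0$ otherwise. If $\chi=0$, then the claim for $h-1$ applies to this scheme with the sequence $t_2,\dots,t_{h+1}$. Since $|T'|\le t_1\le\kappa F$, we get
\[
d(\cV/\cW)\ge2^{h+1}\Big(\sum_fp'(f)^2-\kappa F-\chi F-3\kappa hF\Big).
\]
This also holds when $\chi=1$, because the right-hand side is then negative.

By B2, we have $\E\chi\le2^{-t_1}\le\kappa$. By B1 and B3,
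\[
\E\sum_f\big(p^-(f)^2+p'(f)^2\big)\ge2\,\E\sum_fp^-(f)\,p'(f)\ge2\sum_fp(f)^2-\frac{2FS}{t_1m}\ge2\sum_fp(f)^2-2\kappa F.
\]
Adding the bounds on $d(\cW)$ and $d(\cV/\cW)$ and taking expectations, we obtain
\[
d(\cV)\ge2^{h+1}\Big(2\sum_fp(f)^2-4\kappa F-6\kappa hF\Big),
\]
which implies (\ref{eq:claim}). This completes the proof.
\end{IEEEproof}

\begin{corollary}
\label{cor:linear}
Fix $\delta\in(0,1)$, and consider schemes with symmetric caching and linear delivery.
\begin{itemize}
\item[(i)] For fixed $h\ge1$ and $\epsilon>0$, if $R\le2^{h+2}\delta^2-\epsilon$, then $F=\Omega(K\log^{(h)}K)$.
\item[(ii)] If $F=O(K)$, then $R\ge2^{(1-o(1))\log^*K}$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:asymptotics}.
\end{IEEEproof}

\section{Extension to Other Settings}
\label{sec:ext}

Low subpacketization schemes were given in \cite{CKSM} for distributed computing and for the interference channel. We prove converses for both settings, and then give a consequence in graph theory.

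\subsection{Extension to Distributed Computing Systems}

In the Map-Reduce model of \cite{CDC}, each of $K$ nodes is responsible for its own equal share of the output functions. The input files are divided into $F$ equal batches, each of which may be a single file. A node that maps a batch computes the intermediate values of all the functions on that batch. The computation load $r$ is the average number of nodes that map a batch.

The nodes then broadcast messages until each has all the intermediate values of its own functions. The communication load $L$ is the total length of these messages divided by the total length of all intermediate values. As in the converse of \cite{CDC}, the intermediate values are independent and uniform. With unrestricted $F$, the optimal load for integer $r$ is $\frac1r\left(1-\frac rK\right)=\frac1K\varphi\left(1-\frac rK\right)$ \cite{CDC}.

\begin{tcolorbox}
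\begin{theorem}
Fix $\delta\in(0,1)$ and $h\ge1$, and let $r\le(1-\delta)K$. For any assignment of batches and any shuffling scheme, $F=o(K\log^{(h)}K)$ implies
\[
KL\ge\varphi(\delta)+h\,\psi(\delta)-o(1),
\]
and $F=O(K)$ implies $KL\ge(1-o(1))\,\psi(\delta)\log^*K$.
\end{theorem}
\end{tcolorbox}
\begin{IEEEproof}
Let $X_{k,f}$ be the intermediate values of the functions of node $k$ on batch $f$. Let $U_k$ be the set of batches that node $k$ does not map, and let $Y$ consist of all the messages. Node $k$ recovers $X_k$ from $Y$ and $Z_k$. Further, $\sum_k|U_k|=(K-r)F\ge\delta KF$ and $H(Y)\le LKF$. This is a $(K,F,KL,\delta)$ delivery instance, so Corollary \ref{cor:main} applies.
\end{IEEEproof}

Symmetric uncoded placement is part of this model, so the theorem needs no further assumption on the scheme.

\subsection{Extension to Coded Caching in a Wireless Interference Channel}

Consider the Gaussian channel of \cite{NMA}, with $K_T$ transmitters and $K_R$ receivers, each having one antenna. Each receiver caches a fraction $\frac{M_R}N$ of the library. The sum-$\mathsf{DoF}$ is the total rate at which uncached bits are delivered, divided by $\log\mathsf{SNR}$, in the limit of large $\mathsf{SNR}$. With unrestricted subpacketization, it grows linearly in $K_R$ \cite{NMA}.

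\begin{tcolorbox}
\begin{theorem}
Fix $K_T$ and $\frac{M_R}N\in(0,1)$, and let $N\ge K_R$. Suppose that the receivers use symmetric caching with $F=O(K_R)$ subfiles. Then every transmission scheme has sum-$\mathsf{DoF}$ at most $O(K_R/\log^*K_R)$, even if each transmitter stores the whole library.
\end{theorem}
\end{tcolorbox}
\begin{IEEEproof}
Put $\delta=1-\frac{M_R}N$. Suppose that files of $b$ bits are delivered in $n$ channel uses. Let $Y$ consist of all the received signals and the files that nobody demands. The channel has $K_T$ inputs, so $I(X;Y)$ is at most $n(K_T+o(1))\log\mathsf{SNR}$ bits, where the $o(1)$ term vanishes as $\mathsf{SNR}$ grows.

When the error probability is small, Fano's inequality shows that this is a $(K_R,F,R,\delta/2)$ delivery instance with $R=n(K_T+o(1))\log\mathsf{SNR}/b$. Corollary \ref{cor:main} gives $R=\Omega(\log^*K_R)$. Hence
\[
\frac{K_R\,\delta\,b}{n\log\mathsf{SNR}}=\frac{K_R\,\delta\,(K_T+o(1))}{R}=O\left(\frac{K_R}{\log^*K_R}\right).
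\]
This completes the proof.
\end{IEEEproof}

\subsection{Application to Ruzsa--Szemer\'edi Graphs}

Suppose that the edges of a graph on $n$ vertices are partitioned into $K$ induced matchings, each having $cn$ edges. Fox, Huang and Sudakov \cite{FHS} proved that $K=O(n/\log n)$ for fixed $c>\frac15$, with a further improvement for $c$ close to $\frac14$. They remarked that $c>\frac16$ suffices if the graph is nearly regular. For smaller $c$, the removal lemma of \cite{Fox} gives $K\le n/\log^{(h)}n$ with $h=O(\log(1/c))$. We widen the first range for all graphs, and we make $h$ explicit in the second bound.

\begin{corollary}
If $c\ge0.17$, then $K=O(n/\log n)$. If $c>0$ and $h\ge1$ are fixed and $2^{h+4}c^2>1$, then $K=O(n/\log^{(h)}n)$.
\end{corollary}
\begin{IEEEproof}
We use the usual correspondence with caching schemes \cite{STD}. The users are the matchings, the indices are the vertices, and $U_k$ is the vertex set of matching $k$. For each vertex $v$, send the sum of $X_{k,u}$ over all edges $uv$, where $k$ is the matching that contains $uv$. Since the matchings are induced, user $k$ has cached every term of this sum other than its own. This is a linear scheme with $F=n$, $R=1$ and $\delta=2c$.

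We have $\varphi(0.34)+\psi(0.34)>1.003$. The first statement therefore follows from Corollary \ref{cor:main}(i) with $h=1$. The second follows from Corollary \ref{cor:linear}(i).
\end{IEEEproof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

We have shown that, under symmetric caching, constant rate needs superlinear subpacketization whatever the delivery scheme. For caches of at most half the library, each further logarithm in the bound on $F/K$ costs one more multiple of the optimal rate. The results have the following limitations, which suggest some questions.
\begin{itemize}
\item We do not determine the tradeoff between rate and subpacketization. At $F=K$, our lower bounds grow like a function of $\log^*K$, whereas the upper bound from \cite{STD} is $K^{o(1)}$. Our bounds say nothing new once $F$ exceeds $K\log K$ by a large factor. The constants are also large, so the results are asymptotic and are not meant for small $K$.
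\item The bound grows linearly in $h$ for arbitrary delivery and exponentially in $h$ for linear delivery. The difference comes from Lemma \ref{lem:restrict}, which intersects subspaces. Does this lemma have an analogue for nonlinear codes?
\item The proofs use the fact that an index $f$ is cached by the same users in every file. They do not cover coded placement, or uncoded placement that varies from file to file.
\end{itemize}

\appendices
\section{Proof of Lemma \ref{lem:convex}}
\label{app:convex}

The function $\varphi$ is convex and increasing, with $\varphi(\lambda)\le1/\kappa$ and $\varphi'(\lambda)=1/\kappa^2$. On $[0,\frac12]$, the function $\psi(x)=2x^{3/2}(1-x)^{-1/2}$ is a product of nonnegative increasing convex functions, and so it is increasing and convex. Both pieces of $\psi$ have value $1$ and derivative $4$ at $x=\frac12$. Hence $\psi$ is convex on $[0,1)$. Since $\lambda\ge\frac12$, both functions are $\kappa^{-2}$-Lipschitz on $[0,\lambda]$. The inequality $\psi\le\varphi$ follows from $4x(1-x)\le1$.

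We next show that
\begin{equation}
\label{eq:twopoint}
\gamma\,\varphi(x)+\gamma\,\varphi(x/\gamma)\ge\varphi(x)+\psi(x)\qquad\text{for }0\le x<\gamma\le1.
\end{equation}
Put $u=\varphi(x)$ and $z=\gamma-x\in(0,1-x]$. Since $x+xu=u$, the left-hand side equals $u+zu+x^2/z$. This is at least $u+2x\sqrt u$, which settles the case $x\le\frac12$. If $x\ge\frac12$, then $zu+x^2/z$ decreases in $z$ for $z\le\sqrt{x(1-x)}$, and this range contains $(0,1-x]$. The left-hand side is therefore smallest at $\gamma=1$, where it equals $2\varphi(x)$.

To prove (\ref{eq:convex}), put
\[
\gamma=\Pr(\xi\ge\kappa^3),\qquad x=\lambda\,\E\big[\xi\,\mathbf 1\{\xi\ge\kappa^3\}\big].
\]
Then $\lambda p-\kappa^3\le x\le\lambda p$. By the Lipschitz bound, the right-hand side of (\ref{eq:convex}) is at most $\varphi(x)+\psi(x)$. If $\gamma=0$, then $x=0$ and we are done. Otherwise, $x\le\lambda\gamma<\gamma$, and Jensen's inequality gives $\E\,\varphi(\lambda\xi)\ge\gamma\,\varphi(x/\gamma)$. Since $\varphi(\lambda p)\ge\varphi(x)$, the result follows from (\ref{eq:twopoint}).

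\section{Asymptotic Analysis (Corollaries \ref{cor:main} and \ref{cor:linear})}
\label{app:asymptotics}

Put $\tau_i=4t_i$. Since $4t\le4^t$ for positive integers $t$, we have
\begin{equation}
\label{eq:tau}
\tau_{i+1}\le2^{\tau_i},\qquad\tau_1\le8\kappa^{-5}\max\{1,RF/K\}.
\end{equation}
If the condition $2t_{h+1}\le\kappa^2F$ fails, then (\ref{eq:linearbound}) gives
\begin{equation}
\label{eq:fail}
K\le\frac{R}{\kappa^2\delta}\,\tau_{h+1}.
\end{equation}
We also use the fact that $\log^*(xy)\le\max\{\log^*x,\log^*y\}+O(1)$.

\vspace{0.2cm}
\underline{\textbf{Part (i) of both corollaries:}} Choose a constant $\kappa$ so small that the lower bound in Theorem \ref{thm:main} (respectively, Theorem \ref{thm:linear}) exceeds the assumed upper bound on $R$. The condition of the theorem must then fail. As $R$ is bounded, (\ref{eq:fail}) gives $\tau_{h+1}=\Omega(K)$. By (\ref{eq:tau}), we get $\tau_1\ge\frac12\log^{(h)}K$ for large $K$, and hence $F/K=\Omega(\log^{(h)}K)$.

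\vspace{0.2cm}
\underline{\textbf{Corollary \ref{cor:main}(ii):}} Here the $O(1)$ terms depend only on $\delta$ and $\epsilon$. Choose $\kappa$ such that $\psi(\lambda\delta)-5\kappa\ge(1-\frac\epsilon2)\psi(\delta)$. Let $h\ge0$ be the least integer for which the condition $2t_{h+1}\le\kappa^2F$ fails. If $h\ge1$, we apply Theorem \ref{thm:main} with $h-1$ in place of $h$. In all cases,
\[
R\ge\left(1-\tfrac\epsilon2\right)\psi(\delta)\,h-O(1).
\]
On the other hand, (\ref{eq:tau}) and (\ref{eq:fail}) give
\[
\log^*K\le h+\log^*\lceil F/K\rceil+\log^*R+O(1).
\]
Since $\psi(\delta)\log^*R\le\frac\epsilon2R+O(1)$, we obtain
\[
\left(1+\tfrac\epsilon2\right)R\ge\left(1-\tfrac\epsilon2\right)\psi(\delta)\big(\log^*K-\log^*\lceil F/K\rceil\big)-O(1).
\]
This gives the statement when the difference in brackets is nonnegative. Otherwise the statement is trivial.

\vspace{0.2cm}
\underline{\textbf{Corollary \ref{cor:linear}(ii):}} Fix $\epsilon\in(0,1)$, and put
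\[
h=\lfloor(1-\epsilon)\log^*K\rfloor,\qquad\kappa=\frac{\delta^2}{6(h+1)}.
\]
Suppose that $R<2^{h+1}\delta^2$. By Theorem \ref{thm:linear}, the condition $2t_{h+1}\le\kappa^2F$ fails. Since $F=O(K)$, both $\tau_1$ and $R/(\kappa^2\delta)$ are at most $2^{O(h)}$. Hence (\ref{eq:tau}) and (\ref{eq:fail}) give $\log^*K\le h+\log^*h+O(1)$, which is false for large $K$. Therefore $R\ge2^{h+1}\delta^2$ for all large $K$. As $\epsilon$ is arbitrary, this completes the proof.

\end{document}
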